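\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\kk{\mathfrak k}\def\mm{\mathfrak m}\def\cO{\mathcal O}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cG{\mathcal G}
\let\epsilon\varepsilon\let\phi\varphi
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Valuation semigroups of two dimensional Noetherian local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which subsemigroups of $\QQ$ are semigroups of valuations dominating a two dimensional Noetherian local domain of residue characteristic zero. We do the same for rank two valuations on complete domains. For a fixed complete two dimensional local domain of any characteristic, we characterize the semigroups and residue fields of the non-Abhyankar valuations. This extends results of Spivakovsky and of Cutkosky and Vinh from regular local rings to arbitrary singularities.
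\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local domain with maximal ideal $\mm_R$ and residue field $\kk$, and let $\nu$ be a valuation of its quotient field which dominates $R$. The values of $\nu$ on $R\setminus\{0\}$ form a semigroup $S^R(\nu)$. (All of our semigroups contain $0$.) Cutkosky and Teissier \cite{CT} raised the problem of recognizing the semigroups which arise in this way. We solve it in dimension two and residue characteristic zero, for subsemigroups of $\QQ$ and for rank two valuations on complete rings. The ring is not assumed to be regular or even normal.

For regular local rings of dimension two, the semigroups were found by Spivakovsky \cite{S} when $\kk$ is algebraically closed. Cutkosky and Vinh \cite{CV} removed this hypothesis and determined the residue fields as well. They also showed that their description fails on the singularity $uv=w^2$. Dutta \cite{D} computed the semigroups on abelian quotient singularities, for valuations having a generating sequence of eigenfunctions. For general domains, necessary conditions on the ordinal type and on the growth are known \cite{ZS}, \cite{CT}, \cite{CDK}.

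We need some notation to state our results. Write $G(\beta_0,\ldots,\beta_i)$ for the group generated by $\beta_0,\ldots,\beta_i$. A {\it key sequence} consists of positive rational numbers $\beta_0,\beta_1,\ldots$ and positive integers $n_1,n_2,\ldots$, infinitely many of which exceed $1$, such that
$$
n_i\beta_i\in G(\beta_0,\ldots,\beta_{i-1})\quad\mbox{and}\quad\beta_{i+1}>n_i\beta_i\qquad(i\ge1).
$$
Put $\overline n_i=[G(\beta_0,\ldots,\beta_i):G(\beta_0,\ldots,\beta_{i-1})]$ and $d_i=n_i/\overline n_i$. Each $m\in\NN$ has a unique expansion $m=\sum_{i\ge1}j_in_1\cdots n_{i-1}$ with digits $0\le j_i<n_i$. Define
$$
\lambda(m)=\sum_{i\ge1}j_i\beta_i,\qquad\Lambda(a,m)=a\beta_0+\lambda(m).
$$
For points of $\NN^2$, write $(a',m')\prec(a,m)$ if $a'>a$ and $\Lambda(a',m')<\Lambda(a,m)$. The sets $\Lambda(\NN^2)$ are semigroups of the kind found in \cite{S} and \cite{CV}. We will see that the effect of a singularity is to replace $\NN^2$ by a subsemigroup.

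A {\it flag} of $R$ is a two dimensional regular local ring $T$ birationally dominating $R$, with residue field $\kk_T$ finite over $\kk$, together with regular parameters $x,y$ such that $\mm_R\subset xT$. A nonzero $f\in T$ satisfies $f\equiv ex^ay^m\bmod x^{a+1}$ for some unit $e$. Put $\mu(f)=(a,m)$, and let ${\rm lc}(f)\in\kk_T$ be the residue of $e$. The semigroup of the flag is $\Sigma=\mu(R\setminus\{0\})$. A point $u$ is {\it full} if every nonzero element of $\kk_T$ is ${\rm lc}(f)$ for some $f\in R$ with $\mu(f)=u$. When $\kk_T=\kk$, this just means that $u\in\Sigma$.

The first theorem, proven in Section \ref{Fixed}, holds in every characteristic, including mixed characteristic.

\begin{Theorem}\label{ThmA}
Suppose that $R$ is a complete Noetherian local domain of dimension two, $S$ is a subsemigroup of $\QQ_{\ge0}$ and $L$ is an algebraic extension of $\kk$. Then $S$ and $L$ are the semigroup and the residue field of a valuation dominating $R$ if and only if there exist a flag of $R$, with semigroup $\Sigma$, and a key sequence such that
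\begin{enumerate}
\item[1)] $L$ is the union of a tower of simple extensions $\kk_T=L_0\subset L_1\subset\cdots$ with $[L_i:L_{i-1}]=d_i$.
\item[2)] If $u\in\Sigma$ and $u'\prec u$, then $u'$ is full.
\item[3)] $S=\Lambda(\Sigma)$.
\end{enumerate}
\end{Theorem}

These are exactly the valuations for which Abhyankar's inequality is strict, and they include all those whose value group is not finitely generated. Formulas of the shape 3), with $\Sigma$ given by congruences, occur in \cite[Lemma 9.1]{CV} and \cite{D}. On a rational singularity everything can be read from intersection numbers.

\begin{Corollary}\label{Rat}
Suppose that $R$ is a complete two dimensional rational singularity with algebraically closed residue field. For an exceptional curve $E$ on a resolution $X$, let $\Sigma(X,E)$ be the set of $(a,m)\in\NN^2$ for which some exceptional divisor $Z$ has coefficient $a$ along $E$, satisfies $Z\cdot E\le-m$, and satisfies $Z\cdot E_i\le0$ for all exceptional curves $E_i$. A subsemigroup of $\QQ_{\ge0}$ which is not finitely generated is the semigroup of a valuation dominating $R$ if and only if it is $\Lambda(\Sigma(X,E))$ for some $X$, $E$ and some key sequence with all $d_i=1$.
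\end{Corollary}

If the ring is allowed to vary, the flags can be eliminated. Let $\Delta$ be the set of lattice points of a strictly convex two dimensional rational cone in $\RR^2$. A semigroup $\Sigma\subset\Delta$ is {\it periodic in $\Delta$} if it contains a translate $v+\Delta$, and each edge of the cone contains a lattice vector $w\ne0$ such that $\{n\in\NN\mid u+nw\in\Sigma\}$ is eventually periodic for every $u\in\Delta$. Such a semigroup is given by finitely many data, but need not be finitely generated. For a positive rational number $s$, let $\Delta_s=\{(a,m)\in\NN^2\mid a\ge sm\}$.

\begin{Theorem}\label{ThmB}
Suppose that $S$ is a nonzero subsemigroup of $\QQ_{\ge0}$. Then $S$ is the semigroup of a valuation dominating a two dimensional Noetherian local domain containing $\QQ$ if and only if either $S$ is finitely generated, or there exist a key sequence and a semigroup $\Sigma$ such that
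\begin{enumerate}
\item[1)] $\Sigma$ is periodic in some $\Delta_s$ and contains $(J,0)+\Delta_s$ for some $J\in\ZZ_+$.
\item[2)] If $u\in\Sigma$ and $u'\prec u$, then $u'\in\Sigma$.
\item[3)] $S=\Lambda(\Sigma)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{ThmC}
Suppose that $S$ is a semigroup of nonnegative elements of $(\ZZ^2)_{\rm lex}$ which generates this group. Then $S$ is the semigroup of a valuation dominating a complete two dimensional Noetherian local domain containing $\QQ$ if and only if
\begin{enumerate}
\item[1)] $S$ is periodic in some $\Delta$.
\item[2)] If an edge of $\Delta$ lies on $0\times\RR$, then that edge contains a nonzero element of $S$.
\end{enumerate}
\end{Theorem}

These two theorems are proven in Section \ref{Proofs}. The only value groups in dimension two which they omit are the subgroups of $\RR$ of rational rank two. We do not classify that case, and Example \ref{Cusp} shows that its answer is different. The rings which we construct have residue field $\QQ$ and are in general not normal. We do not determine which semigroups occur over a prescribed residue field, or in positive characteristic.

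The proof of Theorem \ref{ThmA} applies the algorithm of \cite{CV} far along the valuation, and uses duality to descend to $R$. The use of poles of differential forms to control local divisors is similar in spirit to the work of Nagy and N\'emethi on Abel maps \cite{NN}. The source of periodicity is a theorem of Cutkosky and Srinivas \cite{CS}, which was applied to normal surface singularities in \cite{CHR}.

\section{Preliminaries}\label{Prel}

Given a key sequence, put $\theta_0=0$ and $\theta_i=\beta_1+\sum_{j=1}^{i-1}(\beta_{j+1}-n_j\beta_j)$ for $i\ge1$. If the first nonzero digit of $m$ is $j_i$, then
\begin{equation}\label{step}
\lambda(m)-\lambda(m-1)=\theta_i\ge\beta_1.
\end{equation}
Thus $\Lambda$ is below any given bound at only finitely many points, and $(a',m')\prec(a,m)$ implies $m'<m$. Omitting the indices with $n_i=1$ does not change $\Lambda$.

Suppose that $T$ is a two dimensional regular local ring with regular parameters $x,y$. Call a valuation $\nu$ dominating $T$ {\it infinite} if its values are rational, its residue field $L$ is algebraic over $\kk_T$, and either $\nu$ is not discrete or $[L:\kk_T]=\infty$. We use the following results of \cite{CV}, which descend from the key polynomials of MacLane \cite{M}.
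\begin{enumerate}
\item[(A)] (Theorems 4.2, 4.10, 4.11, Remark 4.4.) If $\nu$ is infinite, there are elements $P_0=x,P_1=y,P_2,\ldots$ of $T$ and a key sequence with $\beta_i=\nu(P_i)$ and $P_{i+1}\equiv P_i^{n_i}\bmod x$ for $i\ge 1$. The field $L$ is the union of a tower as in 1) of Theorem \ref{ThmA}. Put $M_m=\prod_{i\ge1}P_i^{j_i}$, where the $j_i$ are the digits of $m$. Then the initial forms of the $x^aM_m$ are a $\kk_T$-basis of the associated graded ring ${\rm gr}_\nu(T)$.
\item[(B)] (Sections 5, 6, 8.) Every key sequence and tower arise in this way from an infinite valuation, once the indices with $n_i=1$ are omitted. If $T=\QQ[[x,y]]$, we may take $M_m$ to be a polynomial which is monic of degree $m$ in $y$.
\item[(C)] (Theorem 7.1.) In (A), blow up the center of $\nu$ until it lies on only one component of the total transform of $xy=0$. Let $T_1$ be the resulting local ring and $x_1$ an equation of this component, so that $y$ is a unit times some $x_1^w$. Then $x_1$ and the $P_{i+1}/x_1^{wn_1\cdots n_i}$, $i\ge1$, form a sequence as in (A) for $T_1$, with exponents $n_{i+1}$.
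\end{enumerate}
In (C) the new values are $\beta_{i+1}-n_1\cdots n_i\beta_1$, so $\theta_i$ is replaced by $\theta_{i+1}-\theta_1$.

Now suppose that $R$ is a complete local domain of dimension two, with normalization $\overline R$. Fix $0\ne c\in\mm_R$ with $c\overline R\subset R$. A {\it resolution} is a projective birational morphism $X\to{\rm Spec}(R)$ with $X$ regular and with one dimensional closed fiber $X_\mm$. Resolutions exist by \cite{L2}. The fiber $X_\mm$ is connected, and its components $E_i$ are the exceptional curves. A divisor containing no $E_i$ is {\it horizontal}. Since $R$ is Henselian, a horizontal prime divisor is finite over $R$ and has a single closed point. Let $Z_f$ be the exceptional part of ${\rm div}(f)$, and let $B\neq0$ be the horizontal part of ${\rm div}(c)$. By normality,
\begin{equation}\label{cond}
H^0(X,\cO_X(-B))=c\overline R\subset R.
\end{equation}
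Let $\omega_X$ be the dualizing sheaf obtained from a fixed normalized dualizing complex on $R$. We use three standard facts.
\begin{enumerate}
\item[(N)] The matrix $(E_i\cdot E_j)$ is negative definite \cite{L1}. Hence an exceptional $\QQ$-divisor $D$ is effective if $D\cdot E_i\le0$ for each $E_i$ having negative coefficient in $D$.
\item[(V)] If $\cM$ is invertible and $\cM\cdot E_i\ge\omega_X\cdot E_i$ for all $i$, then $H^1(X,\cM)=0$ \cite[Theorem 10.4]{K}.
\item[(D)] For coherent $\cG$, the Matlis dual of $H^i(X,\cG)$ is ${\rm Ext}^{2-i}_{X_\mm}(\cG,\omega_X)$, compatibly with morphisms and connecting maps. This is Grothendieck duality combined with local duality; see \cite{L2}.
\end{enumerate}
Put $\Omega=H^0(X\setminus X_\mm,\omega_X(B))$. This is a finitely generated $R$-module. It is independent of $X$, since $X\setminus X_\mm$ is the punctured spectrum of $\overline R$.

\section{Extremal elements}

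Let $T$, $\nu$ and the $M_m$ be as in (A). Fix a set of representatives of $\kk_T$ in $T$ containing $0$. Each $f\in T$ has a unique expansion
\begin{equation}\label{exp}
f=\sum c_{a,m}x^aM_m
\end{equation}
with coefficients in this set which converges for $\nu$.

The series also converges $\mm_T$-adically. Indeed, the elements of $\hat T$ of infinite value form a prime ideal. If it were nonzero, $\nu$ would come from a one dimensional complete local domain, and so would not be infinite. Thus it is zero, and by Chevalley's theorem elements of large value lie in high powers of $\mm_T$.

Since $M_m\equiv y^m\bmod x$, the term of (\ref{exp}) with lexicographically least index gives $\mu(f)$ and ${\rm lc}(f)$. The terms on which $\Lambda$ is least give the initial form ${\rm in}_\nu(f)$. Hence
\begin{equation}\label{ineq}
\nu(f)\le\Lambda(\mu(f)).
\end{equation}
Call $f$ {\it extremal} if equality holds. In that case, $\mu(f)$ and ${\rm lc}(f)$ are given by the lexicographically least term of ${\rm in}_\nu(f)$.

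\begin{Lemma}\label{Transfer}
Suppose that $A$ is an additive subgroup of $T$ such that $\Sigma=\mu(A\setminus\{0\})$ has only finitely many points with any given first coordinate. Define full points using $A$ in place of $R$. Consider the condition
\begin{enumerate}
\item[$(*)$] Every nonzero element of $A$ has the same $\mu$ and ${\rm lc}$ as some extremal element of $A$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[1)] If $u'$ is full whenever $u'\prec u\in\Sigma$, then $(*)$ is true.
\item[2)] If $(*)$ is true, then every nonzero element of $A$ has the same initial form as some extremal element of $A$, and $\nu(A\setminus\{0\})=\Lambda(\Sigma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For 1), let $\mu(f)=u=(a,m)$ and use induction on $m$. Suppose that $f$ is not extremal, and let $u'$ be the least index occurring in ${\rm in}_\nu(f)$. Then $u'$ is lexicographically larger than $u$ and $\Lambda(u')<\Lambda(u)$, so $u'\prec u$. By hypothesis and induction, there is an extremal $h\in A$ with $\mu(h)=u'$ whose leading coefficient is that of this term. Replacing $f$ by $f-h$ preserves $\mu(f)$ and ${\rm lc}(f)$. It either increases $\nu(f)$, or preserves $\nu(f)$ and increases $u'$. This can happen only finitely often.

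For 2), suppose that $f\in A$ is not extremal. Subtract an extremal element with the same $\mu$ and ${\rm lc}$. This preserves ${\rm in}_\nu(f)$ and increases $\mu(f)$. The first coordinate of $\mu(f)$ is at most $\nu(f)/\beta_0$, so the process stops at an extremal element. The last assertion follows.
\end{proof}

The lemma applies to $A=R$ when $T$ is a flag, because $R/(R\cap x^aT)$ has finite length.

\section{Semigroups and residue fields on a complete local domain}\label{Fixed}

In this section $R$ is a complete local domain of dimension two. In Lemma \ref{Stable} and Proposition \ref{Key}, $\nu$ is a valuation dominating $R$ with rational values and with residue field algebraic over $\kk$.

\begin{Lemma}\label{Stable}
There is a resolution $X$ on which the center $p$ of $\nu$ is not on $B$, and there is a sequence as in (A) for $T=\cO_{X,p}$, with the following properties. Near $p$ the closed fiber is the curve $x=0$. Every $\eta\in\Omega$ satisfies one of the conditions
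\begin{enumerate}
\item[a)] $x\eta\in\omega_T$.
\item[b)] $x^{j+1}\eta$ generates $\omega_T$, for an integer $j\ge1$ with $j\beta_0\ge\theta_i$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\nu$ were discrete with residue field finite over $\kk$, the completion of its valuation ring $V_\nu$ would be a finite $R$-module, contradicting $\dim R=2$. So the center of $\nu$ on a resolution is a closed point, on whose local ring $T_0$ the valuation is infinite. Iterating (C) gives local rings $T_0\subset T_1\subset\cdots$ of points on resolutions, with regular parameters $x_r,y_r$. Their union is $V_\nu$ by \cite{Ab}. In this proof the $\theta_i$ refer to $T_0$. The corresponding numbers for $T_r$ are $\theta_{r+i}-\theta_r$, and $\nu(y_r)=\theta_{r+1}-\theta_r$.

Say that an element is monomial in $T_r$ if it is a unit times an integral power of $x_r$. Any nonzero $\phi$ in the quotient field is monomial in $T_r$ for $r\gg0$. Indeed, some $\phi^n/x_0^{n'}$ with $n\ge1$ has value zero, so it is a unit in the factorial ring $T_r$ for $r\gg0$.

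Let $\eta_r$ generate $x_r^{-1}\omega_{T_r}$. Blowing up a crossing point of a reduced normal crossings divisor $D$ pulls $\omega(D)$ back to $\omega(D')$, where $D'$ is the reduced total transform. So we may take $\eta_{r+1}=\eta_r/y_r$. Thus $\eta_0/\eta_r$ is monomial in $T_r$, of value $\theta_r$.

For $\eta\in\Omega$ put $\rho(\eta)=\nu(\eta/\eta_0)$. The submodule where $\rho\ge0$ has finite colength, so $\rho$ takes only finitely many negative values. For each such value $\gamma$ choose $\xi_\gamma\in\Omega$ with $\rho(\xi_\gamma)=\gamma$, and put $\xi_0=\eta_0$. Choose $r\ge1$ so large that
\begin{enumerate}
\item[i)] $c$ and all $\xi_\gamma/\eta_0$ are monomial in $T_r$.
\item[ii)] For each of these $\gamma$, and for $\gamma=0$, the finitely generated module $\{\eta\in\Omega\mid\rho(\eta)\ge\gamma\}$ lies in $T_r\xi_\gamma$.
\item[iii)] For each of these $\gamma$, either $\gamma+\theta_r\ge0$ or $\gamma+\theta_i<0$ for all $i$.
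\end{enumerate}
Take $T=T_r$. The assertions on $B$ and on the closed fiber hold because $c$ is monomial and $x_r=0$ is exceptional.

If $\rho(\eta)\ge0$, then $\eta\in T\eta_0\subset T\eta_r$, which is a). If $\rho(\eta)=\gamma<0$, then $\eta$ is a unit times $\xi_\gamma$ by ii). Hence it is a unit times $x_r^{-j}\eta_r$, where $-j\nu(x_r)=\gamma+\theta_r$. If $j\le0$ we have a). Otherwise iii) gives $j\nu(x_r)>\theta_i-\theta_r$ for all $i$, which is b).
\end{proof}

\begin{Proposition}\label{Key}
Let $T$ be as in Lemma \ref{Stable}. Suppose that $f=x^ag\in R$ has $\mu(f)=(a,m)$ with $m\ge1$, and that $\psi\in xT$. Then $R$ contains an element
$$
h=x^a(\psi+\epsilon+xgt)
$$
with $t\in T$, $\epsilon\in xT$ and $\nu(\epsilon)\ge\lambda(m)$.
\end{Proposition}

\begin{proof}
Let $F$ be the part of ${\rm div}(f)$ consisting of the horizontal components through $p$. Its only closed point is $p$, so $F={\rm Spec}(T/gT)$. We have an exact sequence
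$$
H^0(X,\cO_X(F-B))\longrightarrow g^{-1}T/T\stackrel{\delta}{\longrightarrow}H^1(X,\cO_X(-B)).
$$
By (D), the dual of $\delta$ is, up to sign, the restriction map
$$
H^1_{X_\mm}(X,\omega_X(B))\longrightarrow H^1_p(F,\omega_X|_F)=\omega_T[1/x]\big/\big(\omega_T+g\,\omega_T[1/x]\big).
$$
The identification of the last module with the dual of $g^{-1}T/T$ is $T$-linear, by functoriality. Also $\Omega$ maps onto $H^1_{X_\mm}(X,\omega_X(B))$, since $H^1(X,\omega_X(B))=0$ by (V). So every functional on $H^1(X,\cO_X(-B))$ comes from some $\eta\in\Omega$. For an ideal $\mathfrak a$ of $T$, this functional kills $\delta(g^{-1}\mathfrak a)$ exactly when
\begin{equation}\label{ann}
\mathfrak a\,\eta\subset\omega_T+g\,\omega_T[1/x].
\end{equation}

Let $\mathfrak e$ be the ideal $\{\epsilon\in xT\mid\nu(\epsilon)\ge\lambda(m)\}$. Suppose that $\eta$ satisfies b). Then $x^jM_{m-1}\in\mathfrak e$ by (\ref{step}). If (\ref{ann}) held for $\mathfrak e$, we would have $M_{m-1}/x\in T+gT[1/x]$. Since $x\nmid g$, this gives $M_{m-1}\in(x,g)=(x,y^m)$, which is false. Therefore any $\eta$ satisfying (\ref{ann}) for $\mathfrak e$ satisfies a), and hence satisfies (\ref{ann}) for $xT$. By Matlis duality,
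$$
\delta(g^{-1}xT)=\delta(g^{-1}\mathfrak e).
$$

So there exist $\epsilon\in\mathfrak e$, $t'\in T$ and $\phi\in H^0(X,\cO_X(F-B))$ with $\phi=(\psi+\epsilon)/g+t'$. The function $\phi$ is regular at all points of $X_\mm$ other than $p$, and its restriction to $x=0$ agrees with that of $t'$. Thus it restricts to a regular function on the connected proper curve $(X_\mm)_{\rm red}$. This function vanishes at the closed points of $B$, so it is zero, and $t'\in xT$. Finally $h=f\phi$ is a section of $\cO_X(-B)$, so it lies in $R$ by (\ref{cond}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Suppose that 1), 2) and 3) hold. By (B) there is a valuation dominating $T$ with the given key sequence and with residue field $L$. Its semigroup on $R$ is $\Lambda(\Sigma)$ by Lemma \ref{Transfer}.

Conversely, suppose that $\nu$ has semigroup $S$ and residue field $L$. Take the flag and the key sequence of Lemma \ref{Stable}. Then 1) holds by (A).

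We prove $(*)$ for $A=R$. Suppose that $f=x^ag\in R$ has $\mu(f)=(a,m)$ and is not extremal. Then $m\ge1$, and the terms of least value in the expansion of $g$ are divisible by $x$. Let $-\psi$ be their sum, and take $h$ from Proposition \ref{Key}. Then $f+h$ has the same $\mu$ and ${\rm lc}$ as $f$. It has larger value, since $g+\psi$, $\epsilon$ and $xgt$ all have value greater than $\nu(g)$. After finitely many steps we reach an extremal element. So $(*)$ holds, and 3) follows from Lemma \ref{Transfer}.

Now suppose that $u'=(a+j,l)\prec(a,m)\in\Sigma$, and let $e$ be a unit of $T$. Apply Proposition \ref{Key} to an extremal $f$ with $\mu(f)=(a,m)$ and to $\psi=ex^jM_l$. Since $\nu(\psi)<\lambda(m)=\nu(g)$, we get ${\rm in}_\nu(h)={\rm in}_\nu(ex^{a+j}M_l)$. By Lemma \ref{Transfer}, some extremal element of $R$ has this initial form. That element has $\mu=u'$, and its leading coefficient is the residue of $e$. This proves 2).
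\end{proof}

\begin{proof}[Proof of Corollary \ref{Rat}]
Take a flag at a point $p$ of $E$ near which the closed fiber is $x=0$, and an infinite valuation $\nu$ dominating it. If $f\in R$ is nonzero, the divisor $Z_f$ shows that $\mu(f)\in\Sigma(X,E)$.

Conversely, let $(a,m)\in\Sigma(X,E)$ be given by $Z$. Add to $Z$ the horizontal divisor through $p$ with equation $M_m$. Then add curves meeting the closed fiber transversally at other points, so as to get degree zero on every $E_i$. The resulting effective divisor is principal by \cite[Theorem 12.1]{L1}. So $R$ contains a unit of $T$ times $x^aM_m$. As $\kk_T=\kk$, condition $(*)$ holds, and $S^R(\nu)=\Lambda(\Sigma(X,E))$.

The corollary now follows from (B) and Lemma \ref{Stable}. The lemma applies because a valuation whose semigroup is as in the statement is not discrete, so its residue field is $\kk$ by Abhyankar's inequality.
\end{proof}

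\section{Periodicity}\label{Per}

In this section $R$ is a complete two dimensional local domain containing $\QQ$, and we fix a coefficient field $\kk\subset R$. We use the following form of \cite[Theorems 7 and 8]{CS}.
\begin{enumerate}
\item[(P)] Let $\cG$ be a coherent sheaf on a proper curve over a field of characteristic zero, not necessarily reduced. Let $\cN$ be invertible, of degree zero on every curve in the support of $\cG$. Then $h^0(\cG\otimes\cN^n)$ is eventually periodic in $n$.
\end{enumerate}
To obtain this form, extend the field to its algebraic closure and replace the curve by the scheme theoretic support of $\cG$. The closure in ${\rm Pic}^0$ of the group generated by $\cN$ is an algebraic group, and $h^0$ is constant on a dense open subset of each of its components. In characteristic zero, every infinite subset of a dense cyclic subgroup of a connected commutative algebraic group is dense \cite{CS}. So only finitely many powers of $\cN$ avoid these open sets.

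We first express membership in $R$ as a condition along $B$. Choose $t\in\mm_R$ vanishing on no component of $B$. Then $O=H^0(B,\cO_B)$ is a finite free $\kk[[t]]$-module. Let $V\subset O[1/t]$ be the $\kk((t))$-span of the image of $R$. This image has finite colength in $V\cap O$. So by (\ref{cond}) there is an $M$ such that, for $f\in\overline R$ with $f|_B\in t^MO$,
\begin{equation}\label{member}
f\in R\quad\mbox{if and only if}\quad f|_B\in V.
\end{equation}

Let $Z$ be an exceptional divisor with all coefficients positive. The ring $O[1/t]$ is a product of Artin local rings. Call $Z$ {\it prepared} if $\cO_X(-Z)O=\tau O$, where each component of $\tau$ is a positive power of $t$.

We can always prepare $Z$ by taking a multiple and pulling back under blow ups of points over $B$. Indeed, for a suitable multiple, a generator of $\cO_X(-Z)O$ has the form $\tau\zeta$ with $\zeta$ and $\zeta^{-1}$ integral over $\kk[[t]]$. Write $\zeta=\phi/t^j$ with $\phi\in O$. Blow up points until the ideal sheaf in $\cO_X$ of the finite scheme ${\rm Spec}\,O/(\phi,t^j)$ becomes invertible. This enlarges $O$ without changing $O[1/t]$ or $V$. The invertible ideal $(\phi,t^j)O$ is integral over $t^jO$, so it equals $t^jO$. Thus $\zeta\in O$, and $\zeta$ is a unit since its inverse is integral.

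The next lemma, like the preparation above, is valid for any effective horizontal divisor $B$ and any subspace $V$ of $O[1/t]$.

\begin{Lemma}\label{Pinch}
Suppose that $Z$ is prepared, $D_0$ and $D_1$ are effective divisors disjoint from $B$, and $Y$ is an exceptional divisor with all coefficients positive. Put $D=Z+D_1$ and $\cM_n=\cO_X(-D_0-nD)$, and assume that $H^1(X,\cM_n(-Y-B))=0$ for $n\gg0$. Then there exist
\begin{enumerate}
\item[1)] a finite morphism $\pi:Y\to Y^\flat$ of proper curves, which is an isomorphism away from $Y\cap B$,
\item[2)] an invertible sheaf $\cN$ on $Y^\flat$ with $\pi^*\cN=\cO_X(-D)|_Y$, and
\item[3)] a coherent subsheaf $\cR\subset\pi_*(\cM_0|_Y)$, with equality away from $\pi(Y\cap B)$,
\end{enumerate}
such that for $n\gg0$ the image of $\{f\in H^0(X,\cM_n)\mid f|_B\in V\}$ in $H^0(Y,\cM_n|_Y)$ is $H^0(Y^\flat,\cR\otimes\cN^n)$.
\end{Lemma}

\begin{proof}
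Sections of $\cM_n$ on $Y$ and on $B$ which agree on $Y\cap B$ glue to a section on $Y+B$, and this lifts to $X$ for $n\gg0$. So a section on $Y$ is in the image exactly when its restriction to $Y\cap B$, divided by $\tau^n$, lies in the image $V_n$ of $\tau^{-n}V\cap O$ in $H^0(\cO_{Y\cap B})$.

In a basis of eigenvectors of $\tau$, each Pl\"ucker coordinate of $\tau^{-n}V$ is the corresponding coordinate of $V$ times $t^{ne}$, for an integer $e$ independent of $n$. Hence these subspaces converge $t$-adically in the Grassmannian. This means that the lattices $\tau^{-n}V\cap O$ are eventually constant modulo any given power of $t$. So $V_n$ is a fixed subspace $\overline V$ for $n\gg0$.

Let $Y^\flat$ be obtained by pinching the finite scheme $Y\cap B$ to a $\kk$-rational point \cite{F}. Its functions are those on $Y$ whose restriction to $Y\cap B$ lies in $\kk$. (If $B=0$, take $Y^\flat=Y$.) Let $\cN$ consist of the sections of $\cO_X(-D)|_Y$ whose restriction lies in $\kk\tau$. Let $\cR$ consist of the sections of $\cM_0|_Y$ whose restriction lies in $\overline V$. These have the required properties.
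\end{proof}

\begin{Proposition}\label{Flag}
Suppose that $p\in X\setminus B$ is a closed point, with regular parameters $x,y$ such that the closed fiber near $p$ is either $x=0$ or $xy=0$. Then the semigroup $\Sigma$ of this flag is periodic in a cone $\Delta$ which meets $0\times\RR$ only at the origin. In the first case, $\Delta=\Delta_s$ and $\Sigma\supset(J,0)+\Delta_s$ for some $s$ and $J$.
\end{Proposition}

\begin{proof}
Let $E$ be the curve $x=0$, and put $T=\cO_{X,p}$ and $d=[\kk_T:\kk]$. After blowing up points other than $p$, we may assume that $B\cap E=\emptyset$. By (N) there is an exceptional divisor $Z$ with positive coefficients such that $Z\cdot E=-Nd$, with $N\in\ZZ_+$, and $Z\cdot E_i=0$ for $E_i\ne E$. We may assume that $Z$ is prepared. Let $x^{z_1}y^{z_2}$ be its equation at $p$, so that $z_2=0$ in the first case. Let $\Delta$ be the cone with edges through
$$
w_1=(z_1,z_2),\qquad w_2=(z_1,z_2+N).
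$$

Suppose that $f\in R$ and $\mu(f)=(a,m)$. By (N),
\begin{equation}\label{lower}
Z_f\ge(a/z_1)Z.
\end{equation}
So ${\rm div}(f)-(a/z_1)Z$ is effective and does not contain $E$. Its intersection number with $E$ is $adN/z_1$, to which $p$ contributes $d(m-az_2/z_1)$. Thus $\Sigma\subset\Delta$.

Next choose an effective $Y_0$, supported on the $E_i\ne E$, with $-Y_0\cdot E_i$ large for all of these curves. Put $Z_a=\lceil(a/z_1)Z\rceil+Y_0$. The rounding errors are bounded, so (V) gives $H^1(X,\cO_X(-B-Z_a-E))=0$ for all large $a$. Hence every section of $\cO_X(-B-Z_a)|_E$ lifts to an element of $R$, by (\ref{cond}). This sheaf has degree $adN/z_1+O(1)$. By Riemann--Roch on $E$, it has sections of every order at $p$ from $0$ to $aN/z_1-O(1)$. The coefficient of $Z_a$ along $y=0$ is $az_2/z_1+O(1)$, and is zero in the first case. So $\Sigma$ contains a translate of $\Delta$, of the stated form in the first case.

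Now fix $(a,m)\in\Delta$. Take $Y=E+Y'$, where $Y'$ is supported on the $E_i\ne E$ and $-Y'\cdot E_i$ is large for all of them. By (V), Lemma \ref{Pinch} applies with $D_0=aE$ and $D=Z$. By (\ref{member}) and (\ref{lower}), for $n\gg0$ the functions $f$ in that lemma are the elements of $R$ of order at least $a+nz_1$ along $E$. Let $\cR_j\subset\cR$ consist of the sections whose restriction to $E$ has order at least $j$ at $p$. For $n\gg0$ and all $j\ge0$, we get
\begin{equation}\label{jump}
(a+nz_1,j+nz_2)\in\Sigma\iff h^0(\cR_j\otimes\cN^n)>h^0(\cR_{j+1}\otimes\cN^n).
\end{equation}

For the direction $w_1$ we take $j=m$. Let $\mathcal S\subset\cR_{m+1}$ be the subsheaf of sections supported on $E$. Since $\cN$ is ample on $E$, we have $H^1(\mathcal S\otimes\cN^n)=0$ for $n\gg0$. So in (\ref{jump}) we may replace $\cR_m$ and $\cR_{m+1}$ by their quotients by $\mathcal S$. The supports of these quotients do not contain $E$, so (P) applies to them.

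For the direction $w_2$ we take $j=m+nN$. At $p$ we have $\cO_Y=T/(xy^e)$ for some $e\ge0$. For $j\ge e$ the stalk of $\cR_j$ is
$$
(x,y^j)/(xy^e)\cong T/(y^e)\oplus y^j\,(T/(x)).
$$
Thus $\cR_j$ is a sheaf on the curve obtained from $Y^\flat$ by separating $E$ from $Y'$ at $p$. On this curve the point $p$ of $E$ is a Cartier divisor, $\cR_{j+N}=\cR_j(-Np)$, and $\cN(-Np)$ has degree zero on every component. So (P) applies again.
\end{proof}

\begin{Proposition}\label{Curve}
Suppose that $p\in X$ is a closed point, with regular parameters $x,y$ such that the closed fiber near $p$ is the curve $E$ given by $x=0$. Let $C$ be the curve $y=0$, and suppose that $B=B'+bC$ with $b\ge0$ and $p\notin B'$. Let $\Sigma$ be the set of $(a,m)$ such that some $f\in R$ is congruent to a unit times $x^ay^m$ modulo $y^{m+1}$. Then $\Sigma$ is periodic in some $\Delta_s$, and contains a nonzero point with $m=0$.
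\end{Proposition}

\begin{proof}
Choose $Z$, $N$ and $z_1$ as in the previous proof, with $Z$ prepared for $B'$. Put $s=z_1/N$. The divisor $D=Z+NC$ has degree zero on every $E_i$. If $f$ has order $m$ along $C$, then $Z_f\ge(m/N)Z$ by (N). So $\Sigma\subset\Delta_s$.

Let $Z_0$ be an exceptional $\QQ$-divisor with coefficient $1$ along $E$ and with $Z_0\cdot E_i<0$ for all $i$. Suppose that $m\ge b$ and $a-sm$ is large, and put $Z'=\lceil(m/N)Z+(a-sm)Z_0\rceil$. By (V), $H^1(X,\cO_X(-B'-Z'-(m+1)C))=0$. Since $C$ is affine, some global section generates $\cO_X(-B'-Z'-mC)$ at $p$. It lies in $R$ by (\ref{cond}), so $(a,m)\in\Sigma$. Thus $\Sigma$ contains a translate of $\Delta_s$.

An element of $\mm_R$ not vanishing on $C$ gives a nonzero point of $\Sigma$ with $m=0$. Since $\Sigma$ is stable under adding this point, periodicity holds along that edge.

For the other edge, fix $(a,m)\in\Delta_s$. Choose $Y$ with $-Y\cdot E_i$ large for all $i$, and with coefficient greater than $a$ along $E$. Apply Lemma \ref{Pinch} with $D_0=mC$, with $B'$ in place of $B$, and with the subspace of $V$ vanishing on $bC$ in place of $V$. For $n\gg0$ the functions $f$ in that lemma are the elements of $R$ of order at least $m+nN$ along $C$. Let $\cR_j\subset\cR$ consist of the sections whose restriction to $Y\cap C$ vanishes to order at least $j$. Then $(a+nz_1,m+nN)\in\Sigma$ exactly when $h^0(\cR_a\otimes\cN^n)>h^0(\cR_{a+1}\otimes\cN^n)$. We conclude by (P).
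\end{proof}

\section{Construction of local domains}\label{Constr}

For a subset $\Gamma$ of $\Delta$, let $\QQ[[\Gamma]]$ be the space of formal series $\sum_{u\in\Gamma}c_u\chi^u$ with rational coefficients. If $\Sigma$ is not finitely generated, the ring $\QQ[[\Sigma]]$ is not Noetherian. We will enlarge it to a Noetherian ring in such a way that every new monomial is accompanied by a smaller old one, with a coefficient in a larger field.

Put $\alpha_1=\sqrt{-1}$, $\alpha_2=\sqrt2$, $\alpha_3=\alpha_1\alpha_2$ and $K=\QQ(\alpha_1,\alpha_2)$. Write elements of $K[[\Delta]]$ as $f=f_0+\alpha_1f_1+\alpha_2f_2+\alpha_3f_3$ with $f_i\in\QQ[[\Delta]]$.

\begin{Lemma}\label{Hull}
Suppose that $\Sigma$ is periodic in $\Delta$, and that $v+\Delta\subset\Sigma$ with $v\ne0$. There exist nonzero lattice vectors on the two edges of $\Delta$ such that the following holds for any positive integral multiples $w_1,w_2$ of them. There is a complete two dimensional Noetherian local domain $R$, with $\QQ[[\Sigma]]\subset R\subset K[[\Delta]]$ and $K[[\Delta]]$ finite over $R$, such that for all $f\in R$:
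\begin{enumerate}
\item[1)] $f_1,f_2,f_3\in\QQ[[\Sigma]]$.
\item[2)] If an exponent $u\notin\Sigma$ occurs in $f_0$, then $u+v-w_j$ occurs in $f_j$, for some $j\in\{1,2\}$ with $w_j\notin\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If the $w_j$ are sufficiently large and divisible, then
\begin{enumerate}
\item[a)] $w_1+w_2\in v+\Delta$.
\item[b)] For $u\in\Delta$, whether $u+nw_j\in\Sigma$ does not depend on $n\ge1$.
\end{enumerate}
For b), observe that when $w_j$ is large we have $u+w_j\in v+\Delta$ unless $u$ is on one of a fixed finite set of lines parallel to $w_j$. On these lines $\Sigma$ is eventually periodic. Both properties pass to multiples.

Put
$$
\Sigma'=\Sigma+\NN w_1+\NN w_2,\qquad Q_j=\{u\in\Sigma'\mid u+w_j\in\Sigma\},\qquad H_j=\Sigma\setminus Q_j.
$$
By a) and b), $Q_j$ is an ideal of $\Sigma'$ which contains $v+\Delta$ and the other vector $w_{3-j}$. Its complement in $\Sigma'$ is the disjoint union of the sets $H_j+nw_j$, $n\ge0$. Furthermore, each point of $\Sigma'\setminus\Sigma$ lies in some $H_j+nw_j$ with $n\ge1$. If $w_j\in\Sigma$, then $H_j$ is empty.

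Let $A'=\QQ[[\Sigma']]$, and let $I_j$ be its ideal $\QQ[[Q_j]]$. The ring $A'/I_j$ is the ring of power series in the one variable $\chi^{w_j}$ over the image of $\QQ[[\Sigma]]$. Differentiation in this variable gives a derivation $\partial_j:A'\to A'/I_j$, which kills $\QQ[[\Sigma]]$ and $I_j$. Put $\epsilon_j=\alpha_j\chi^v$ and
$$
R=\{g_0+g_1\epsilon_1+g_2\epsilon_2+g_3\epsilon_1\epsilon_2\mid g_i\in A',\ g_j\equiv\partial_jg_0\bmod I_j\mbox{ for }j=1,2\}.
$$
Since $\epsilon_1^2$ and $\epsilon_2^2$ lie in $I_1\cap I_2$, the Leibniz rule shows that $R$ is a ring. It is closed in $K[[\Delta]]$, and it contains $\QQ[[\Sigma]]$ and the three elements
$$
\chi^v,\qquad\chi^{w_1}+\epsilon_1,\qquad\chi^{w_2}+\epsilon_2.
$$
These generate an ideal of $K[[\Delta]]$ which is primary to the maximal ideal. So $K[[\Delta]]$ is a finite module over a power series ring in three variables over $\QQ$, acting through these elements, and $R$ is a submodule. Hence $R$ is a complete Noetherian local domain of dimension two.

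Statement 1) holds because $v+\Delta\subset\Sigma$. For 2), we have $u\in H_j+nw_j$ for some $j$ and some $n\ge1$. Then $u-w_j\notin Q_j$, and the coefficient of $\chi^{u-w_j}$ in $g_j$ is $n$ times the coefficient of $\chi^u$ in $g_0=f_0$. So it is nonzero, and $f_j=\chi^vg_j$.
\end{proof}

\section{Valuation semigroups in characteristic zero}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose that $S=S^R(\nu)$ is not finitely generated, so that $\nu$ is not discrete. Since $\nu$ has rank one, the elements of $\hat R$ of infinite value form a prime ideal $I$, and $\nu$ extends to $\hat R/I$ with the same semigroup. (The value of a limit of a Cauchy sequence is the limit of the values.) As $\nu$ is not discrete, $\hat R/I$ has dimension two, and the residue field extension is algebraic by Abhyankar's inequality. Take the flag of $\hat R/I$ given by Lemma \ref{Stable}. Conditions 2) and 3) hold by the proof of Theorem \ref{ThmA}, and 1) holds by Proposition \ref{Flag}.

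For the converse we identify $\chi^{(a,m)}$ with $x^ay^m$. If $S$ is finitely generated, we may scale so that $S\subset\NN$. The semigroup $\{(a,m)\mid a\in S,\ 0\le m\le a\}$ is finitely generated, since it meets both edges of $\Delta_1$. The $x$-adic valuation on its completed semigroup algebra has semigroup $S$.

Now suppose that 1), 2) and 3) hold. Let $L_0=\QQ$, and obtain $L_i$ from $L_{i-1}$ by adjoining a $d_i$-th root of a prime number which is unramified in $KL_{i-1}$. By Eisenstein's criterion, $[L_i:L_{i-1}]=d_i$ and $L=\bigcup L_i$ is linearly disjoint from $K$. Let $\nu$ be the valuation on $T=\QQ[[x,y]]$ given by (B). Since $K\otimes_\QQ L$ is a field, the rule $\nu(f)=\min_i\nu(f_i)$ extends $\nu$ to a valuation on $K[[x,y]]$.

Put $A=\QQ[[\Sigma]]$. Every point of $\Sigma$ is full for $A$, so $\nu(A\setminus\{0\})=S$ by Lemma \ref{Transfer}. Take $R$ from Lemma \ref{Hull}, with $v=(J,0)$ and with the first coordinates of $w_1$ and $w_2$ at least $2J$. Then $\nu$ dominates $R$ and $S\subset S^R(\nu)$.

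Suppose that $0\ne f\in R$. If $f_0\in A$, then all $f_i$ are in $A$ and $\nu(f)\in S$. Otherwise write $f_0=g+h$, where $g\in A$ and $h\ne0$ is supported outside of $\Sigma$. Let $a$ be the $x$-adic order of $h$. By 2) of Lemma \ref{Hull}, some $f_j$ with $j\in\{1,2\}$ is nonzero and has $\mu(f_j)=(a',m')$ with $a'\le a-J$. In particular $m'\le(a-J)/s$.

All terms $x^{a''}M_{m''}$ in the expansion (\ref{exp}) of $h$ have $a''\ge a$. Those with $a''\ge sm''+J$ lie in $\QQ[[v+\Delta_s]]$, because $M_{m''}$ has degree $m''$ in $y$. So their sum $h_1$ lies in $A$. The other terms have $m''>(a-J)/s\ge m'$. By (\ref{ineq}),
$$
\nu(h-h_1)>\Lambda(a',m')\ge\nu(f_j).
$$
Therefore $\nu(f)=\min\{\nu(g+h_1),\nu(f_1),\nu(f_2),\nu(f_3)\}$, and this is in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Conditions 1) and 2) are invariant under order automorphisms of $(\ZZ^2)_{\rm lex}$. A rank two valuation $\nu$ dominating $R$ is composite with the order along a prime divisor $\Gamma$ on some resolution. We may assume that the support of ${\rm div}(c)+\Gamma$ has simple normal crossings. Let $p\in\Gamma$ be the center of $\nu$.

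If $\Gamma$ is horizontal, we are in the situation of Proposition \ref{Curve} with $C=\Gamma$, and $\nu$ is given by $(m,a)$. If $\Gamma$ is exceptional, then after one more blow up, if necessary, we have $p\notin B$. Then $\nu$ is the valuation $\mu$ of Proposition \ref{Flag}. In both cases 1) and 2) hold.

Conversely, suppose that 1) and 2) hold. Then $\Delta$ is a finitely generated semigroup of nonnegative elements, so it is well ordered. Let $\nu(f)$ be the least exponent occurring in $f\in K[[\Delta]]$. Take $R$ from Lemma \ref{Hull} with $\Sigma=S$. Choose $w_j\in S$ if its edge lies on $0\times\RR$, and $w_j>v$ otherwise. Suppose that $f\in R$ and $u=\nu(f)\notin S$. Then $u$ occurs in $f_0$, and some $f_j$ contains the smaller exponent $u+v-w_j$, a contradiction. So $S^R(\nu)=S$.
\end{proof}

\section{Cusp singularities}

The last construction works equally well when $\ZZ^2$ is ordered by an irrational linear form which is positive on $\Delta\setminus\{0\}$. So every periodic semigroup occurs for such an order. For these orders, periodicity is not necessary.

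\begin{Example}\label{Cusp}
There is a valuation of rank one and rational rank two, dominating a normal two dimensional local domain containing $\QQ$, whose semigroup is the set of lattice points of a cone with two irrational edges.
\end{Example}

\begin{proof}
Let $M$ be a lattice in a real quadratic field with conjugation $\gamma\mapsto\gamma'$. Let $\epsilon>1$ be a totally positive unit with $\epsilon M=M$. The associated Hilbert modular cusp has a normal two dimensional analytic local ring $R$ \cite{H}. It consists of the Fourier series $\sum c_\gamma\chi^\gamma$ converging near the cusp, where $\gamma\in M$ is zero or totally positive and $c_{\epsilon\gamma}=c_\gamma$. The sum over any one orbit of $\epsilon$ belongs to $R$.

Choose a transcendental number $\rho>0$ and put $\ell(\gamma)=\gamma+\rho\gamma'$. The minimum of $\ell$ on the support of a series defines a valuation $\nu$ dominating $R$. Its values are the minima of $\ell$ on the orbits. The function $n\mapsto\ell(\epsilon^n\gamma)$ is convex. So a totally positive $\gamma$ is minimal in its orbit exactly when $\ell(\gamma)\le\ell(\epsilon^{\pm1}\gamma)$, that is, when $\rho/\epsilon\le\gamma/\gamma'\le\rho\epsilon$. Thus $\ell$ identifies $S^R(\nu)$ with the set of points of $M$ in this cone. Neither edge contains a nonzero point of $M$.
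\end{proof}

\end{document}
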